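\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QI}{\operatorname{QI}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Quantum index, Stokes' theorem,\\ and Welschinger-type signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Itenberg and Shustin proved that two Welschinger-type signs of an oriented real curve on a toric surface differ by a factor determined by the degree, the genus, and Mikhalkin's quantum index. This note gives a short proof of their theorem, starting from the integral that defines the quantum index. The proof consists of one application of Stokes' theorem to a half of the curve and a count of nodes modulo $2$.
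\end{abstract}

\medskip

{\bf MSC-2020 classification:} Primary 14N10, Secondary 14M25, 14P25

\section{Introduction}

This note concerns the signs with which real curves on toric surfaces are counted. Let $C$ be an irreducible real curve on such a surface, with normalization $\nu:\widetilde C\to C$. Suppose that the real part $\widetilde C_\R$ cuts $\widetilde C$ into two halves, and select one of them, $\widetilde C_+$. With $C_+=\nu(\widetilde C_+)$, one calls $(C,C_+)$ an {\it oriented real curve}. As the boundary of the selected half, $\widetilde C_\R$ acquires its {\it complex orientation}.

G.~Mikhalkin \cite{Mir} refined the signed count of oriented real rational curves by means of the {\it quantum index}
\begin{equation}\label{eq-def}
\QI(C_+)=\frac1{\pi^2}\int_{\widetilde C_+}d\log|u|\wedge d\log|v|,
\end{equation}
where $u,v$ are the coordinates on the torus $(\C^*)^2$. I.~Itenberg and E.~Shustin \cite{ISalg} constructed refined invariants in genus at most $2$ for two different rules of signs. In \cite[Theorem 2.1]{IS}, they computed the ratio of the two signs for every curve counted.

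Their proof rests on Mikhalkin's formula \cite[Theorem 3.4]{Mir}, adjusted for tangencies, which expresses $\QI(C_+)$ through the real points of $C$ in all four quadrants. What the theorem needs is a formula involving the positive quadrant alone \cite[Lemma 2.7]{IS}. To pass from one to the other, they deform the curve twice, close up its half to an Arnold-Rokhlin surface, intersect this surface with two relative cycles, and establish a homological relation between these cycles.

Here we obtain the formula for the positive quadrant directly from (\ref{eq-def}). The map $(\arg u,\arg v)$ contracts this quadrant to a point of a $2$-torus, and the area form of the torus has a centrally symmetric primitive with a single pole at that point. We pull this primitive back to $\widetilde C_+$ and apply Stokes' theorem. Mikhalkin's formula, the deformations, and the cycles are then unnecessary. Apart from textbook material, the only result used is Whitney's theorem on the parity of the rotation number \cite{Wh}.

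Several ingredients are borrowed. The idea of computing the quantum index through the argument map and the central symmetry of the torus is Mikhalkin's \cite{Mir}; see also \cite[Section 3.1]{Bl}. The primitive comes from Eisenstein's periodic modification of the Weierstrass $\zeta$-function, and our use of it is close to the proof of Pick's formula by R.~Diaz and S.~Robins \cite{DR}. The concluding count modulo $2$, including the use of the parity of the rotation number, follows \cite[Section 2.3]{IS}.

The theorem is recalled in Section \ref{sec-main}. We evaluate the integral (\ref{eq-def}) in Section \ref{sec-qi} and deduce the theorem in Section \ref{sec-proof}.

\section{Comparison of signs}

\subsection{Main statement}\label{sec-main}

Fix a non-degenerate convex lattice polygon $P\subset\R^2$. It defines a toric surface $\Tor(P)$ with the standard real structure, the tautological divisor class $D_P$, and the toric boundary $\Tor(\partial P)$. We write $K$ for the canonical class and $p_a(D)=\frac12(D^2+DK)+1$ for the arithmetic genus. Let $\bQ\subset\Tor(P)$ be the closure of the positive quadrant $(\R_{>0})^2$, oriented by $du\wedge dv$. A {\it real branch} of $C$ is the image of a connected component of $\widetilde C_\R$.

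As in \cite{IS}, consider an oriented real curve $(C,C_+)$ with the following properties.
\begin{enumerate}
\item[(a)] The curve $C\in|2D_P|$ is nodal and has genus $g\in\{0,1,2\}$. One of its real branches lies in $\bQ$, and the remaining $g$ lie in distinct non-positive closed quadrants.
\item[(b)] The set $\Omega=C\cap\Tor(\partial P)$ lies in $\partial\bQ$. At every $w\in\Omega$, both $C$ and $\Tor(\partial P)$ are smooth, and their intersection multiplicity is an even number $2k_w$.
\end{enumerate}
A point of $\Omega$ may belong to any of the real branches. Put $\eps_w=1$ if the complex orientation agrees at $w$ with the boundary orientation of $\partial\bQ$, and $\eps_w=-1$ otherwise.

A real node is {\it elliptic} if its two local branches are complex conjugate, and {\it hyperbolic} if they are real. Let $e_+$ and $h_+$ be the numbers of elliptic and hyperbolic nodes of $C$ in $\bQ$, and let $e_-$ and $h_-$ be their numbers outside $\bQ$. The two signs are $W'(C,C_+)=(-1)^{f_1}$ and $W''(C,C_+)=(-1)^{f_2}$, where
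\begin{align*}
f_1&=e_++h_-+\#\{w\in\Omega\ :\ \eps_w=-1,\ k_w\ \text{even}\},\\
f_2&=e_++e_-+\#\{w\in\Omega\ :\ \eps_w=-1\}.
\end{align*}

\begin{theorem}[Itenberg and Shustin]\label{th-signs}
If $(C,C_+)$ satisfies {\rm (a)} and {\rm (b)}, then $\frac14(2D_P^2-\QI(C_+))$ is an integer, and
\begin{equation}\label{eq-signs}
W''(C,C_+)=W'(C,C_+)\,(-1)^{g+p_a(D_P)+p_a(2D_P)+\frac{2D_P^2-\QI(C_+)}4}.
\end{equation}
\end{theorem}

\subsection{Computation of quantum index}\label{sec-qi}

Identify $\R^2$ with the plane of the variable $z=\alpha+i\beta$, and put $\Lambda=2\pi\Z[i]$.

\begin{lemma}\label{lem-form}
There is a smooth real $1$-form $\eta$ on $\C\setminus\Lambda$ such that $d\eta=-\frac1{2\pi}\,d\alpha\wedge d\beta$ and, for every $p\in\Lambda$,
\begin{itemize}
\item $\eta$ is invariant under the maps $z\mapsto p\pm z$;
\item $\eta-d\arg(z-p)$ extends smoothly to $p$.
\end{itemize}
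\end{lemma}

{\bf Proof.}
The Weierstrass $\zeta$-function of $\Lambda$ is odd, and its singularities are simple poles of residue $1$ at the points of $\Lambda$. Under the shifts by $2\pi$ and $2\pi i$, it increases by constants $\delta_1$ and $\delta_2$. Legendre's relation reads $i\delta_1-\delta_2=i$, and $\zeta(iz)=-i\zeta(z)$ gives $\delta_2=-i\delta_1$. Hence $\delta_1=\frac12$ and $\delta_2=-\frac i2$, so that $\zeta(z)-\frac{\bar z}{4\pi}$ is $\Lambda$-periodic. Since $d\bar z\wedge dz=2i\,d\alpha\wedge d\beta$, we can take $\eta=\Ima\big((\zeta(z)-\frac{\bar z}{4\pi})\,dz\big)$.
\proofend

The next statement is the part of \cite[Lemma 2.7]{IS} that the theorem requires. Its proof uses Whitney's theorem \cite{Wh} in the following form: {\it if a circle is immersed in the plane with $h$ transversal double points and no other self-intersections, then its rotation number is congruent to $h+1$ modulo $2$.}

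\begin{proposition}\label{prop-qi}
There is an integer $n\equiv e_++h_++1\pmod 2$ such that
$$\QI(C_+)=4n+2\sum_{w\in\Omega}k_w\eps_w .$$
\end{proposition}

{\bf Proof.}
Let $S=\widetilde C_+\cup\widetilde C_\R$, and let $B\subset\partial S$ be the circle mapped to $\bQ$. We regard $\Omega$ as a subset of $\partial S$. On $S\setminus\Omega$, consider the maps
$$L=\log|u|+i\log|v|\in\C,\qquad A=\arg u+i\arg v\in\C/\Lambda .$$
The holomorphic $2$-form $d\log u\wedge d\log v$ vanishes on a complex curve. Taking its real part, we get $d\log|u|\wedge d\log|v|=d\arg u\wedge d\arg v$ on $S\setminus\Omega$. Therefore
\begin{equation}\label{eq-area}
\int_S A^*d\eta=-\frac\pi2\,\QI(C_+).
\end{equation}

The set $A^{-1}(0)$ is the preimage of $(\R_{>0})^2$. It consists of $B\setminus\Omega$ and of one interior point of $S$ for each elliptic node in $\bQ$. At such an interior point, $A$ is a local diffeomorphism: a vector killed by $dA$ is real, hence tangent to both conjugate branches of the node, hence zero. The sum $E$ of the local degrees of $A$ at these points thus satisfies $E\equiv e_+\pmod2$.

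Near $w\in\Omega$, pass to monomial coordinates $u_1,v_1$, related to $u,v$ by a matrix in $SL_2(\Z)$, in which the toric divisor is $\{v_1=0\}$. In this chart, $\bQ=\{u_1>0,\ v_1\ge0\}$, and $u_1$ increases along $\partial\bQ$. For some positively oriented basis $a,b$ of $\Z[i]$, we have
$$L=a\log|u_1|+b\log|v_1|,\qquad A=a\arg u_1+b\arg v_1 .$$
Choose a real local coordinate $t$ on $\widetilde C$, centered at $w$, such that $S=\{\Ima t\ge0\}$ and
\begin{equation}\label{eq-local}
v_1=\pm t^{2k_w},\qquad \log u_1=c_0+ct+\dots
\end{equation}
The series has real coefficients, and the sign is $+$ exactly when $w\in B$. Since $C$ is smooth at $w$, we have $c\ne0$, and the sign of $c$ is $\eps_w$.

For small $r>0$, let $S_r$ be obtained from $S$ by removing the half-disks $\{|t|<r\}$ at all $w\in\Omega$. Its boundary consists of real arcs and half-circles. We integrate $A^*\eta$ over them and let $r\to0$.

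\smallskip

{\it Real arcs.}
On the real arcs outside $B$, the map $A$ is constant and non-zero, so they contribute nothing. Near a point of $B\setminus\Omega$, take a local holomorphic coordinate $x+iy$ in which $S=\{y\ge0\}$. As $A$ vanishes for $y=0$, we can write $A=yG(x,y)$ with a smooth $\C$-valued function $G$. By the Cauchy-Riemann equations, $G(x,0)=\partial_xL(x,0)$, which is non-zero because $\nu$ is an immersion. Thus $A^*d\arg z=d\arg G$. It follows that $A^*\eta$ extends smoothly to $B\setminus\Omega$ and restricts there to $d\arg\partial_xL$. Its integral over $B\cap S_r$ is the total turning angle of the tangent vector of $L(B\cap S_r)$.

Close up $L(B\cap S_r)$ by adding, for each $w\in\Omega\cap B$, the segment from $L(-r)$ to $L(r)$. This creates no new crossings: the segment corresponds to a piece of the line $v_1=r^{2k_w}$ close to $w$, which by (\ref{eq-local}) meets the real curve only at $t=\pm r$. After rounding the corners, we get an immersed circle with $h_+$ transversal double points. Its rotation number $R$ is independent of small $r$ by continuity, and $R\equiv h_++1\pmod2$ by Whitney's theorem.

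By (\ref{eq-local}), the directions of motion just before, along, and just after the added segment tend to those of $-b$, $\eps_wa$, and $b$. So the two corners together turn the tangent by $\pi\eps_w+o(1)$. Consequently, the real arcs contribute
\begin{equation}\label{eq-arcs}
2\pi R-\pi\sum_{w\in\Omega\cap B}\eps_w+o(1).
\end{equation}

\smallskip

{\it Half-circles.}
The half-circle at $w$ is $t=re^{i\tau}$, with $\tau$ running from $\pi$ to $0$. By (\ref{eq-local}), its image under $A$ lifts to the path
$$\gamma_r(\tau)=(c+O(r))\,r\sin\tau\cdot a+(\theta+2k_w\tau)\cdot b$$
in $\C$, where $\theta=0$ if $w\in B$, and $\theta=\pi$ otherwise. As $r\to0$, this path converges in $C^1$ to the segment $I$ from $(\theta+2k_w\pi)b$ to $\theta b$. The form
$$\lambda=\eta-\sum_{p\in I\cap\Lambda}d\arg(z-p)$$
is smooth near $I$. The sum of the ends of $I$ belongs to $\Lambda$, so the central symmetry of $I$ preserves $\lambda$ by Lemma \ref{lem-form}. Since it reverses $I$, we get $\int_{\gamma_r}\lambda\to\int_I\lambda=0$.

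It remains to find the increments of $\arg(\gamma_r-p)$ for $p\in I\cap\Lambda$. If $p$ is an end of $I$, then $\gamma_r-p$ equals $\tau(2k_wb+O(r))$ or $(\tau-\pi)(2k_wb+O(r))$, and the increment is $O(r)$. If $p$ is interior to $I$, then $\gamma_r-p$ passes from the direction of $b$ to that of $-b$ through the half-plane containing $\eps_wa$, and the increment is $-\pi\eps_w$. As $b$ is primitive, the interior of $I$ contains $k_w-1$ points of $\Lambda$ if $w\in B$, and $k_w$ points otherwise. Hence the half-circles contribute
\begin{equation}\label{eq-half}
-\pi\sum_{w\in\Omega}k_w\eps_w+\pi\sum_{w\in\Omega\cap B}\eps_w+o(1).
\end{equation}

\smallskip

{\it Stokes' theorem.}
Removing from $S_r$ small disks around the interior zeros of $A$, and shrinking these disks, we obtain
$$\int_{S_r}A^*d\eta=\int_{\partial S_r}A^*\eta-2\pi E .$$
By (\ref{eq-area}), (\ref{eq-arcs}), and (\ref{eq-half}), the limit of this equality as $r\to0$ is
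$$-\frac\pi2\,\QI(C_+)=2\pi R-\pi\sum_{w\in\Omega}k_w\eps_w-2\pi E .$$
This is the required formula, with $n=E-R$.
\proofend

\subsection{Proof of Theorem \ref{th-signs}}\label{sec-proof}

All congruences below are modulo $2$. Let $m$ be the sum of the numbers $k_w$ over the points with $\eps_w=-1$. By the definition of $f_1$ and $f_2$,
$$f_2-f_1\equiv e_-+h_-+m .$$
The divisor $\Tor(\partial P)$ is anticanonical, so $\sum k_w=-D_PK$ and $\sum k_w\eps_w=-D_PK-2m$. Proposition \ref{prop-qi} now shows that
$$\frac{2D_P^2-\QI(C_+)}4=p_a(D_P)-1-n+m ,$$
which is an integer congruent to $p_a(D_P)+e_++h_++m$. Finally, $C$ lies in the smooth part of $\Tor(P)$, and by adjunction it has $p_a(2D_P)-g$ nodes. The non-real nodes come in conjugate pairs, so
$$g+p_a(2D_P)\equiv e_++h_++e_-+h_- .$$
The exponent in (\ref{eq-signs}) is therefore congruent to $e_-+h_-+m$, that is, to $f_2-f_1$.
\proofend

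\begin{remark}
{\rm The proof does not use the bound on $g$, or the number of real branches in the non-positive quadrants and their distribution among these quadrants. Thus (\ref{eq-signs}) holds for every oriented real nodal curve in $|2D_P|$ that satisfies (b) and has exactly one real branch in $\bQ$.}
\end{remark}

\end{document}
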